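# Simpler Analysis of Frequency Estimation with and without Predictions

Claude

*Autonomous unpublished manuscript*

## Abstract

A frequency sketch summarizes a data stream in little memory and reports approximately how often each element occurred. Aamand, Chen, Nguyen, Silwal and Vakilian (2023) showed that CountSketch improves on Zipfian data if small estimates are replaced by zero. With $B\ge\log n$ counters on a domain of size $n$, their algorithm has expected weighted error $O\big(\frac{\log B+\mathrm{poly}(\log\log n)}{B\log n}\big)$, which drops to $O\big(\frac1{B\log n}\big)$ given a heavy-hitter oracle. Schmierer and Bercea (2026) sharpened the first bound to $O\big(\frac{\log B}{B\log n}\big)$. We prove the sharpened bound and the oracle bound from scratch in about a page, for the same algorithms. The only probabilistic inequalities used are Chebyshev's inequality and the union bound, and pairwise independent hashing suffices.

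## 1 Introduction

In the frequency estimation problem, a stream of updates builds a vector $f\in\mathbb R^n$, and an algorithm with far fewer than $n$ words of memory must answer queries about its coordinates. The standard solutions are the hashing-based sketches CountMin [5] and CountSketch [4]. Hsu et al. [7] studied sketching for Zipfian frequencies and proposed using a learned oracle to pick out the heavy elements, which can then be counted exactly.

Aamand et al. [1] found a further improvement that needs no oracle. Most elements of a Zipfian stream lie far below the noise level of the sketch, so zero is a better estimate for them than the sketch's answer. Their algorithm uses several small CountSketch tables to decide when to answer zero, and one large table to answer otherwise. The algorithm is short, but its analysis has several layers, starting with a tail bound for CountMin. This suggests the following question:

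> *Can the guarantees of this algorithm be derived directly from the variance of a single counter?*

We show that they can. Our contributions are as follows:

- We show in two lines that a CountSketch row of width $w$ errs by at least $t$ with probability at most $2/(wt)$ on Zipfian data. This replaces the concentration analysis behind [1] and removes a logarithmic factor from it.
- We deduce the main theorem of [1], in the sharper form due to Schmierer and Bercea [10], by bounding two sums. The same two sums give the learning-augmented theorem.
- The proof needs only pairwise independence, whereas [1] assumes fully random hash functions.

### 1.1 Preliminaries

**Notation and Estimation Error.** An update $(i,\Delta)$, with $i\in[n]=\{1,\dots,n\}$ and $\Delta\in\mathbb R$, adds $\Delta$ to $f_i$. Deletions are allowed. Let $N=\sum_i f_i$ at the end of the stream. As in [7, 1], the weighted error of estimates $\hat f_1,\dots,\hat f_n$ is

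$$\mathrm{Err}=\frac1N\sum_{i=1}^n f_i\,|\hat f_i-f_i|.$$

We write $H_r=\sum_{j\le r}1/j$ and assume that $n$ exceeds a suitable constant.

**Zipfian Stream.** We use the normalization of [1], so the final frequencies are $f_i=1/i$ and $N=H_n=\Theta(\log n)$. Elements are labeled by rank for the analysis only.

**CountSketch (CS).** A *row* of width $w$ has hash functions $h:[n]\to[w]$ and $s:[n]\to\{-1,1\}$. On input vector $x$, it stores the counters $C[b]=\sum_{j:h(j)=b}s(j)x_j$ and estimates $x_i$ by $s(i)\,C[h(i)]$. A *table* consists of three rows and reports the median of their estimates. Each hash function has uniform, pairwise independent values, and different hash functions are drawn independently. Fully random hashing is a special case. The median of an even number of values may be any point between the two middle values, inclusive.

### 1.2 Summary of Results and Outline

| Algorithm | Expected weighted error | Predictions? | Bound due to | Proved here in |
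|---|---|---|---|---|
| CS with three rows | $O\big(\frac1B\big)$ | No | [3, 1] | Equation (3) |
| Algorithm 1 | $O\big(\frac{\log B+\mathrm{poly}(\log\log n)}{B\log n}\big)$ | No | [1] | Theorem 2.1 |
| Algorithm 1 | $O\big(\frac{\log B}{B\log n}\big)$ | No | [10] | Theorem 2.1 |
| Algorithm 2 | $O\big(\frac1{B\log n}\big)$ | Yes | [1] | Theorem 3.1 |

*Table 1: Error on Zipfian streams with $B$ counters. The bounds are known; our contribution is the proof.*

**Summary of the Simplification.** The proof in [1, Appendices B, C and E] proceeds in three stages.

1. It bounds the noise from the $w$ largest elements through CountMin, using a union bound over colliding subsets of an optimized size.
2. It bounds the remaining noise by Bennett's inequality. Together these give a row tail of $O(\log(wt)/(wt))$.
3. It treats three ranges of elements separately, with cuts at $B/(\log\log n)^4$ and $B/\log\log n$. The two outer ranges use different bounds on the median, and one requires integrating a squared logarithm.

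The sharper analysis in [10, Appendix A] also forms three groups of elements and splits the error of each group into two parts. It uses the $O(1/B)$ expected error of a table as an ingredient.

We replace the first two stages by one application of Chebyshev's inequality, in which each colliding frequency is capped at the deviation $t$ being tested. The resulting tail has no logarithm and holds for every $t>0$. A single lemma then covers the large table and both ways in which the small tables can mislead. The third stage reduces to a harmonic sum and the same capped sum that bounded the row.

**Outline.** Sections 2 and 3 state the algorithms and theorems, without and with predictions. Appendix A proves the tail bound, and Appendices B and C prove the theorems. No result from the cited papers is used in the proofs.

### 1.3 Related Works

**Analyses of CountSketch.** Charikar, Chen and Farach-Colton [4] analyze a row by excluding collisions with a fixed set of large elements and applying a second moment bound to the rest. Our row bound is their argument with a cutoff that moves with $t$. Truncating in this way is classical, as in proofs of the weak law of large numbers [6].

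The Zipfian analysis used in [1] goes back to Aamand, Indyk and Vakilian [3]. For a growing number of rows it also uses a Fourier-analytic lemma of Minton and Price [9]. Larsen, Pagh and Tětek [8] bound moments of the median of three rows in terms of $\|f\|_1$ and $\|f\|_2$. Applied directly here, their bounds give expected error $O(\min\{\log(n)/w,\,1/\sqrt w\})$, whereas we need $O(1/w)$. Our union bound for medians is standard and appears in both [8] and [1]. Splitting the error according to whether zero is returned is taken from [1].

**Learning-augmented algorithms.** With a perfect oracle, the error $O(1/(B\log n))$ is also attained by learned Misra–Gries on insertion-only streams [2], and by counting the predicted elements and answering zero for all others [10]. Those results concern different algorithms and do not give the bound without predictions.

## 2 Simpler Analysis without Predictions

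We restate the algorithm of [1], giving names to its widths and threshold.

> **Algorithm 1** (without predictions; Algorithms 1 and 2 of [1])
>
> **Parameters:** budget $B$, $\;T=\Theta(\log\log n)$, widths $w=\lfloor B/(6T)\rfloor$ and $W=\lfloor B/6\rfloor$, threshold $\tau=\Theta((\log\log n)/B)$.
>
> **Update:** Send each update to $T-1$ small tables of width $w$ and one large table of width $W$.
>
> **Query$(i)$:**
> 1. Let $M_i$ be the median of the small tables' estimates of $f_i$.
> 2. Let $Y_i$ be the large table's estimate of $f_i$.
> 3. Return $\hat f_i=0$ if $M_i<\tau$, and $\hat f_i=Y_i$ otherwise.

As in [1], the constants in $T$ and $\tau$ are taken sufficiently large. Any choice satisfying

$$T-1\ge\log_2N\qquad\text{and}\qquad\tau\ge 28/w \tag{1}$$

will do. Such a choice exists because $N=\Theta(\log n)$ and, for $B\ge\log n$, we have $w=\Theta(B/\log\log n)$.

**Theorem 2.1.** *For every $B\ge\log n$, Algorithm 1 on a Zipfian stream satisfies*

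$$\mathbb E[\mathrm{Err}]\le\frac1N\left(4\tau+\frac{14\,(H_B+1)}{W}\right)=O\!\left(\frac{\log B}{B\log n}\right).$$

**Proof intuition.** Answering zero for element $i$ contributes $f_i^2$ to $N\cdot\mathrm{Err}$. The probability of doing so decays at least like $(\tau/f_i)^2$, so the expected contribution is capped at $O(\tau^2)$. The capped squares sum to $O(\tau)$.

Answering from the large table contributes $O(f_i/B)$ in expectation. The elements with $f_i>\tau/2$ have total frequency $O(\log B)$. The others have total frequency at most $N$, and each passes the threshold with probability at most $1/N$. The proof is in Appendix B.

## 3 Simpler Analysis of the Learning-Augmented Algorithm

> **Algorithm 2** (with predictions; Algorithms 3 and 4 of [1])
>
> **Parameters:** as in Algorithm 1, but with $w=\lfloor B/(12T)\rfloor$ and $W=\lfloor B/12\rfloor$, again subject to (1).
>
> **Update:** If the oracle marks the element as one of the top $B/2$, count it exactly. Otherwise, send the update to the $T$ tables.
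>
> **Query$(i)$:** If $i$ is marked, return its exact count. Otherwise, answer as in Algorithm 1.

**Theorem 3.1.** *Let $B\ge\log n$, and suppose the oracle marks exactly the elements $i\le B/2$. Then Algorithm 2 on a Zipfian stream satisfies*

$$\mathbb E[\mathrm{Err}]\le\frac1N\left(\frac4B+\frac{14}W\right)=O\!\left(\frac1{B\log n}\right).$$

**Proof intuition.** Every unmarked element has frequency below $2/B\le\tau/2$. The term $H_B$ therefore disappears, and answering zero costs only $O(1/B)$ in total. The proof is in Appendix C.

## A A Tail Bound for CountSketch with Zipfians

For every $t>0$, the function $u\mapsto\min(t^2,u^{-2})$ is nonincreasing, so

$$\sum_{j\ge1}\min\!\left(t^2,\frac1{j^2}\right)\le\int_0^\infty\min\!\left(t^2,\frac1{u^2}\right)du=2t. \tag{2}$$

**Lemma A.1.** *Let $x\in\mathbb R^n$ satisfy $|x_j|\le1/j$ for all $j$, and fix $i\in[n]$. Let $M$ be the median of the estimates of $x_i$ from $m\ge1$ independent tables of any width $w$, and put $k=\lceil m/2\rceil$. Then for every $t>0$,*

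$$\Pr\big[|M-x_i|\ge t\big]\le\left(\frac7{wt}\right)^{2k}.$$

*Proof.* The error of one row is $X=s(i)\sum_{j\in J}s(j)x_j$, where $J=\{j\ne i:h(j)=h(i)\}$. Pairwise independence of the signs gives $\mathbb E[X^2\mid h]=\sum_{j\in J}x_j^2$. By Chebyshev's inequality, and because probabilities are at most 1,

$$t^2\Pr\big[|X|\ge t\mid h\big]\le\min\Big(t^2,\sum_{j\in J}x_j^2\Big)\le\sum_{j\in J}\min(t^2,x_j^2).$$

Each $j\ne i$ lies in $J$ with probability $1/w$. Averaging over $h$ and applying (2) gives

$$\Pr\big[|X|\ge t\big]\le\frac1{t^2}\cdot\frac{2t}{w}=\frac2{wt}.$$

Call an estimate *bad* if it differs from $x_i$ by at least $t$. If a median is bad, then at least half of its inputs are bad. A union bound over pairs of rows shows that a table is bad with probability at most $3\,(2/(wt))^2=12/(wt)^2$. A union bound over the $\binom mk\le4^k$ sets of $k$ tables shows that $M$ is bad with probability at most $(48/(wt)^2)^k\le(7/(wt))^{2k}$. ∎

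## B Proof of Theorem 2.1

Apply Lemma A.1 to the large table, with $m=1$, and integrate the tail:

$$\mathbb E|Y_i-f_i|\le\int_0^\infty\min\!\left(1,\Big(\frac7{Wt}\Big)^2\right)dt=\frac{14}W. \tag{3}$$

Next apply it to the small tables, with $m=T-1$. By (1), we have $7/w\le\tau/4$ and $4^k\ge N$. Hence, for all $t\ge\tau/2$,

$$\Pr\big[|M_i-f_i|\ge t\big]\le4^{-k}\Big(\frac\tau{2t}\Big)^{2k}\le\frac1N\Big(\frac\tau{2t}\Big)^2. \tag{4}$$

Since $M_i$ and $Y_i$ are independent, (3) gives

$$f_i\,\mathbb E|\hat f_i-f_i|\le f_i^2\Pr[M_i<\tau]+\frac{14}W\,f_i\Pr[M_i\ge\tau]. \tag{5}$$

We sum the two terms separately.

**Answering zero.** For every $i$ we have $f_i^2\Pr[M_i<\tau]\le\min(4\tau^2,f_i^2)$. This is trivial if $f_i\le2\tau$. Otherwise, $M_i<\tau$ forces $|M_i-f_i|\ge f_i/2$, which by (4) has probability at most $\tau^2/f_i^2$. So (2) with $t=2\tau$ yields

$$\sum_if_i^2\Pr[M_i<\tau]\le4\tau.$$

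**Answering from the large table.** If $i>B/2$, then $f_i<2/B\le\tau/2$, because $\tau\ge28/w\ge28/B$. In that case $M_i\ge\tau$ forces $|M_i-f_i|\ge\tau/2$, which by (4) has probability at most $1/N$. Therefore

$$\sum_{i>B/2}f_i\Pr[M_i\ge\tau]\le\frac1N\sum_if_i=1. \tag{6}$$

The indices $i\le B/2$ add at most $H_B$ to this sum.

**Combining the two sums.** Summing (5) over $i$ gives

$$N\cdot\mathbb E[\mathrm{Err}]\le4\tau+\frac{14\,(H_B+1)}W.$$

Since $B\ge\log n$, we have $\tau=O((\log\log n)/B)=O((\log B)/B)$. As $W=\Theta(B)$ and $N=\Theta(\log n)$, the theorem follows. ∎

## C Proof of Theorem 3.1

Elements $i\le B/2$ have no error. The tables sketch the vector obtained from $f$ by setting these coordinates to zero. This vector satisfies the hypothesis of Lemma A.1, so (3), (4) and (5) still hold for every $i>B/2$, and hence so does (6). Summing (5) over $i>B/2$, and using (6) and then (2) with $t=2/B$, we get

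$$N\cdot\mathbb E[\mathrm{Err}]\le\sum_{i>B/2}\frac1{i^2}+\frac{14}W\le\frac4B+\frac{14}W.$$

Dividing by $N=\Theta(\log n)$ and using $W=\Theta(B)$ completes the proof. ∎
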